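# Accuracy and breakdown of two-parameter scaling in a trapped Bose gas

Claude

*Autonomous unpublished manuscript*

*We determine how accurately the reduced temperature $t$ and the interaction parameter $\eta$ fix the large $N$ free energy of a harmonically trapped Bose gas. Starting from the many-body Hamiltonian, with no mean-field approximation, we prove that smooth repulsive potentials of finite range and equal scattering length give the same scaling function up to order $\eta^7$. The first correction is proportional to $\eta^7(1-t^3)^{9/5}$ for $t<1$, with a coefficient given explicitly by two- and three-body scattering at zero energy. The result is uniform across the transition. The coefficient does not vanish identically, so the exponent 7 is optimal.*

Measurements on trapped Bose gases have progressed from the condensate fraction and release energy [1] to effects beyond mean-field theory [2]. They are usually compared by means of the scaling law of Giorgini, Pitaevskii and Stringari [3]. Within the Popov approximation, these authors reduced the large $N$ thermodynamics to functions of

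$$t=\frac{T}{T_c^0},\qquad \eta=\frac{\zeta(3)^{1/3}}{2}\Big(15N^{1/6}\frac{a}{a_{HO}}\Big)^{2/5}.\tag{1}$$

Here $a$ is the scattering length, $\omega$ is the geometric mean of the trap frequencies, $a_{HO}=(\hbar/m\omega)^{1/2}$ and $k_BT_c^0=\hbar\omega(N/\zeta(3))^{1/3}$. The critical temperature was later calculated to second order in $a$ [4]. Rigorous work on traps at positive temperature has treated the Gross–Pitaevskii and mean-field limits [5], which differ from the limit of fixed $\eta$.

For the uniform gas of density $\rho$, the first interaction term of the free energy has been proved [6]. The next is known as an upper bound, with an error slightly larger than $\rho^{7/3}$ [7], which corresponds to about $\eta^3$ in the trap. The Lee–Huang–Yang order, $\eta^4$, has been reached at temperatures corresponding to $t\to0$ [8]. At $T=0$ Wu's logarithmic term is established in the Gross–Pitaevskii limit, and as an upper bound in the thermodynamic limit [9]. Nonrigorous expansions, also at $T=0$, predict that the shape of the potential enters at order $\rho^3$ [10], through the effective range and Tan's three-body hypervolume [11].

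In this letter we establish the exact accuracy of the scaling law, and its first correction, at every fixed $t>0$. We compare two potentials directly, so the terms they have in common never need to be evaluated.

Let the pair potential be $(\hbar^2/2ma^2)\,v(\mathbf r/a)$. The *shape* $v$ is smooth, radial, nonnegative and compactly supported, with $v(0)>0$ and unit scattering length. Let $\varphi_v(t,\eta)$ be the limit of the canonical free energy $F/Nk_BT_c^0$ as $N\to\infty$ at fixed $t$, $\eta$ and frequency ratios. This limit exists and is independent of the ratios. Our main result is that, for any two shapes,

$$\boxed{\;\varphi_v-\varphi_w=\frac{8\,\mathcal D_{vw}}{4725\,\pi^2\zeta(3)^2}\,(1-t^3)_+^{9/5}\,\eta^7+o(\eta^7)\;}\tag{2}$$

as $\eta\to0$, uniformly for $t$ in compact subsets of $(0,\infty)$. Here $y_\pm=\max(\pm y,0)$. The constant $\mathcal D_{vw}$ is given by eq. (6) and is nonzero for suitable shapes. For fixed $t>1$ the difference is $O(\eta^{15/2})$.

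We use units $\hbar=2m=k_B=a=1$, in which $T_c^0=64\eta^5/225\zeta(3)^2$, and write $\beta=1/T$. Let $R\ge1$ bound the two ranges. Let $f^v,f^w>0$ be the zero-energy scattering solutions, both equal to $1-1/|x|$ for $|x|\ge R$. For $0\le\tau\le1$ put

$$f=(1-\tau)f^w+\tau f^v,\qquad V=\frac{(1-\tau)wf^w+\tau vf^v}{f},\qquad h=-2\Delta+V .\tag{3}$$

Then $hf=0$ and $\int Vf=8\pi$, so $V$ is a shape for every $\tau$. A dot denotes $\partial_\tau$. The function $\dot f$ vanishes for $|x|\ge R$, and

$$\dot Vf=-h\dot f,\qquad \int\dot Vf^2=0 .\tag{4}$$

The zero-energy solution of $H_k=-\sum_i\Delta_i+\sum_{i<j}V(x_i-x_j)$ is

$$f_k(\mathbf x)=\mathbb E\exp\Big(-\int_0^\infty\sum_{i<j}V(b_i(s)-b_j(s))\,ds\Big),\tag{5}$$

where the $b_i$ are independent Brownian motions with generator $\Delta$, started at $x_i$. Thus $f_2=f(x_1-x_2)$. Omitting the pair $ij$ changes (5) by at most $C/(1+|x_i-x_j|)$.

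Write $f_3(x;z)=f_3(x/2,-x/2,z)$ and

$$\sigma_x(z)=[V(z-x/2)+V(z+x/2)]\,f_3(x;z).$$

Let $\hat\sigma_x(q)$ be its Fourier transform in $z$, and let $\xi_q(x)$ be the bounded solution of $(h+\frac32q^2)\xi_q=\hat\sigma_x(q)$. The Markov property gives $f-f_3=\int_0^\infty e^{-s(h-3\Delta_z/2)}\sigma\,ds$, so $\xi_q$ is the Fourier transform of $f-f_3$. With $Q[u]=\int\dot V\|u\|^2dx$ and $\int_q=\int d^3q/(2\pi)^3$, the coefficient in (2) is

$$\mathcal D_{vw}=\frac12\int_0^1\Theta\,d\tau,\qquad \Theta=\int_qQ[\xi_q]+2\int\dot f(x)\,[\hat\sigma_x(0)-16\pi f(x)]\,dx .\tag{6}$$

We shall deduce (2) from two statements about the pressure $P_v(\mu,T)$ of the uniform gas. In each regime, $n$ denotes a density scale.

In the *outer* regime, $\mu<0$, $T$ is small and $n=T^{3/2}e^{\beta\mu/2}$. There we prove

$$|P_v-P_w|\le CT^4e^{\beta\mu}.\tag{7}$$

In the *core* regime, $0\le\mu\le n$, and $n$, $n/T$ and $T^{5/2}/n^2$ tend to zero. In particular $T^{3/2}\ll n\ll T$. Along every such sequence we prove

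$$P_v-P_w=-\mathcal D_{vw}\,\rho^3+o(n^3),\qquad \rho=\mu/8\pi .\tag{8}$$

Two many-body results are taken from the literature. The first is that the pressure and the free energy density exist, do not depend on the choice of periodic, Dirichlet or Neumann conditions, and are convex Legendre duals [12]. The second is that the ground state energy density is $4\pi a\rho^2(1+o(1))$ as $\rho\to0$ [13]. Condensation is not assumed.

We work on a torus of side $L$, and always let $L\to\infty$ first. Constants $C$ are independent of $\tau,\mu,T,n$ and of sufficiently large $L$. Let $K=H-\mu\hat N$, with potential $V$, and let $\Gamma$ be the Gibbs state. Since $V(0)>0$ and $V$ is smooth, at fixed $L$ the traces below converge and the kernels are smooth.

We regard Hilbert–Schmidt operators on Fock space as vectors. On them $\mathcal L=[K,\cdot\,]$ and $\mathcal P=[\text{total momentum},\cdot\,]$ are commuting self-adjoint operators. In terms of the field $\psi$, define $W(x)=\int V(x-z)\psi^\dagger(z)\psi(z)dz$ and

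$$\Psi_k(\mathbf x)=\psi(x_1)\cdots\psi(x_k)\Gamma^{1/2},\qquad \Xi_k(\mathbf x)=\sum_iW(x_i)\Psi_k(\mathbf x).$$

The commutation relations give

$$(\mathcal L+H_k-k\mu)\Psi_k=-\Xi_k,\tag{9}$$

and, for any family of vectors $E(z)$,

$$\Big\|\int\psi^\dagger(z)E(z)dz\Big\|^2=\int\|E\|^2+\iint\langle\psi(z')E(z),\psi(z)E(z')\rangle .\tag{10}$$

Put $\Psi(x)=\Psi_2(x/2,-x/2)$ and $\Xi(x)=\Xi_2(x/2,-x/2)$. Translation invariance and the Hellmann–Feynman formula give

$$(h+A)\Psi=-\Xi,\qquad \dot P=-\tfrac12Q[\Psi],\tag{11}$$

where $A=A_0-2\mu$ and $A_0=\mathcal L+\frac12\mathcal P^2$. If $\Psi(x)$ were proportional to $f(x)$, as in the theory of the contact [14], eq. (4) would give $Q[\Psi]=0$. We compute the deviation in six steps.

The *first* step is a two-body estimate. Let $u$ be an even vector-valued function with $hu=-S$ for $|x|\le r_1$, where $r_1\ge2R$. Then

$$\Big|Q[u]-\frac{2}{f(0)}\mathrm{Re}\int\dot f\,\langle u(0),S\rangle\Big|\le C\big(r_1^{-2}\|u\|_\infty+\ln r_1\,\|S\|_\infty\big)^2 .\tag{12}$$

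To prove it, set $u_1=u-fu(0)/f(0)$. By (4) the left side equals $|Q[u_1]|$. The spherical mean of $u_1$ solves a radial equation with zero initial data, so Gronwall's inequality bounds it by $C\|S\|_\infty$ for $r\le R$.

The remainder contains only angular momenta $l\ge2$. Its root mean square $y(r)$ on spheres therefore obeys $y''+2y'/r-6y/r^2\ge-\|S\|_\infty/2$ wherever $y>0$. The maximum principle gives

$$y(r)\le(r/r_1)^2\|u\|_\infty+\tfrac1{10}r^2\ln(r_1/r)\|S\|_\infty ,$$

which proves (12). Since $\|\xi_q\|_\infty\le Cq^{-2}$, the choice $r_1=1/|q|$ at small $q$ shows that $|Q[\xi_q]|\le C\min(q^{-2},q^{-4})$. Hence (6) converges.

The *second* step is to prove, in both regimes, for each fixed $k$ and $0\le s\le\beta/4$,

$$\|e^{-s\mathcal L}\Psi_k\|_\infty^2\le Cn^k,\qquad \|e^{-s\mathcal L}\Xi_k\|_\infty^2\le Cn^{k+1}\big[(1+s)^{-3/2}+n\big].\tag{13}$$

These are bounds of Ruelle's type [15]. For $\mu<0$ they rest on the known domination by the ideal gas [16].

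Let $g_s$ be the kernel of $e^{s\Delta}$ and $\psi_s=g_s*\psi$. In the Feynman–Kac formula, discard the interactions of the paths attached to the marked points. This gives the following inequalities between nonnegative kernels:

$$\begin{aligned}\psi(x)e^{-sK}&\le e^{s\mu}e^{-sK}\psi_s(x),\\ \psi(x)e^{-sK}\psi^\dagger(z)&\le e^{s\mu}g_s(x-z)e^{-sK}+e^{2s\mu}\psi_s^\dagger(z)e^{-sK}\psi_s(x).\end{aligned}\tag{14}$$

Let $\gamma_k=\langle\Psi_k(\mathbf y),\Psi_k(\mathbf x)\rangle$ and $M_k=\sup\gamma_k$. Apply the first line with $s=\beta$, use cyclicity of the trace, and normal order. After $J$ repetitions,

$$\gamma_k\le e^{J\beta\mu}\,g_{J\beta}*\gamma_k+kM_{k-1}\sum_{j=1}^Je^{j\beta\mu}g_{j\beta}(0),\tag{15}$$

where the convolution acts on any one of the $2k$ variables. In the outer regime, $J\to\infty$ gives $M_k\le Cn^k$.

In the core choose $J\beta=\ell^2\in[1/n,2/n]$. Put $\chi(z)=e^{-|z|/\ell}$, $Y=\chi^{\otimes k}\Psi_k$ and $m_k=\int\|Y\|^2$, with $m_0=1$. Apply (15) to all the variables and use $g_{\ell^2}\le C\ell^{-3}\chi^2$. Jensen's and Hölder's inequalities, with translation invariance, give

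$$M_k\le C\ell^{-3k}\Big\langle\Big(\int\chi^2\psi^\dagger\psi\Big)^k\Big\rangle+CnM_{k-1}\le C\ell^{-3k}\sum_{j\le k}m_j+CnM_{k-1}.$$

It is therefore enough to show that $m_k\le C(n\ell^3)^k$. Testing (9) with $(\chi^2)^{\otimes k}\Psi_k$ gives, with integration over $\mathbf x$ understood,

$$\langle Y,\mathcal LY\rangle+\|\nabla Y\|^2+\langle Y,W(x_1)Y\rangle\le2kn\,m_k .\tag{16}$$

We combine half of the gradient term with $\mathcal L$, using $\mathcal L-\Delta/2\ge T(1-e^{-\beta\mathcal L+\beta\Delta/2})$. The Kubo–Martin–Schwinger identity

$$\langle B\Gamma^{1/2},e^{-\beta\mathcal L}B'\Gamma^{1/2}\rangle=\langle B'B^\dagger\rangle\tag{17}$$

turns the exponential into an antinormally ordered expectation with kernel $\kappa^{\otimes k}$, where $\kappa=\chi e^{\beta\Delta/2}\chi$. We have $0\le\kappa^j\le\chi^2$ for $j\ge1$, and $1+\mathrm{Tr}\,\kappa\le CT^{3/2}\ell^3$. Normal ordering then gives

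$$\langle Y,\mathcal LY\rangle+\tfrac12\|\nabla Y\|^2\ge-CT\sum_{j<k}(T^{3/2}\ell^3)^{k-j}m_j .$$

For the other half, divide the torus into cubes of side $b$, with $1\le b\le\ell$. On a cube containing a point $z$, the Sobolev–Poincaré inequality and $V(0)>0$ imply

$$\int\big(\tfrac12|\nabla u|^2+V(\cdot-z)|u|^2\big)\ge cb^{-3}\int|u|^2 .$$

Use this in the variable $x_1$ whenever its cube contains one of the remaining particles. Each cube holds at most one particle that is alone in it. Consequently

$$\tfrac12\|\nabla Y\|^2+\langle Y,W(x_1)Y\rangle\ge cb^{-3}\big(m_k-C\ell^3b^{-3}m_{k-1}\big).$$

With $3kn\le cb^{-3}\le4kn$, eq. (16) becomes

$$n\,m_k\le Cn^2\ell^3m_{k-1}+CT\sum_{j<k}(T^{3/2}\ell^3)^{k-j}m_j .$$

Since $T^{5/2}\le n^2$ and $T^{3/2}\le n$, induction gives $m_k\le C(n\ell^3)^k$. Thus $M_k\le Cn^k$ in the core as well.

Now put $s'=\beta/2-s\ge\beta/4$. The first line of (14), followed by normal ordering, gives

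$$\|e^{-s\mathcal L}\Psi_k\|^2\le e^{2ks'\mu}\Big\langle\prod_i\psi_{s'}(x_i)\prod_i\psi^\dagger_{s'}(x_i)\Big\rangle\le Cn^k .$$

The second line, at time $2s$, gives

$$\|e^{-s\mathcal L}\Xi_k\|^2\le C(1+s)^{-3/2}\|e^{-s\mathcal L}\Psi_{k+1}\|_\infty^2+C\|e^{-s\mathcal L}\Psi_{k+2}\|_\infty^2 .$$

This completes the proof of (13).

The *third* step is a factorization in the core. There are vectors $\Phi_k(\mathbf x)$ such that

$$\Psi_k=f_k\Phi_k+o(n^{k/2}),\qquad\|\nabla\Phi_k\|\le CT^{1/2}n^{k/2},\qquad\|\Phi_k\|^2=\rho^k+o(n^k).\tag{18}$$

This holds uniformly for positions in $[-L/3,L/3]^3$, which after a translation covers every configuration used below.

With $s=\beta/8$, Duhamel's formula for (9) reads

$$\Psi_k=e^{-sH_k}e^{-s(\mathcal L-k\mu)}\Psi_k-\mathcal R_k,\qquad \mathcal R_k=\int_0^se^{-s'(H_k+\mathcal L-k\mu)}\Xi_k\,ds'.\tag{19}$$

The kernel of $e^{-s'H_k}$ is nonnegative and has mass at most one. By (13), both $\mathcal R_k$ and $e^{-s\mathcal L}\mathcal R_k$ have norm at most $C\beta n\cdot n^{k/2}=o(n^{k/2})$.

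Let $s_1=s^{1/2}$ and $\Phi_k=e^{(s-s_1)\Delta}e^{-s(\mathcal L-k\mu)}\Psi_k$. The gradient bound follows from (13). In the Feynman–Kac formula for the first term of (19), the interaction integrated after time $s_1$ has expectation at most $Cs_1^{-1/2}$. The same is true in (5). Up to time $s_1$ the paths move by $O(s_1^{1/2})\ll T^{-1/2}$ in mean. This proves the first relation in (18).

To fix the norm we need the leading pressure. For a fixed potential of scattering length $a'$ and $|\mu|\le2n$,

$$P=\mu_+^2/16\pi a'+o(n^2).\tag{20}$$

The lower bound follows from the ground state energy [13]. For the upper bound, split off from $K$ the one-body term $\delta(-\Delta+n)$, whose pressure is at most $C_\delta T^{5/2}=o(n^2)$. Bound the rest of $K$ by its ground state energy, and let $\delta\to0$ last.

Convexity allows us to differentiate (20) with respect to $\mu$ and to the strength of $V$. Multiplying $V$ by $1+\epsilon$ changes $a'$ at the rate $\int Vf^2/8\pi$. The density is therefore $\rho+o(n)$, and $\int V\|\Psi\|^2=\rho^2\int Vf^2+o(n^2)$. The latter says that $\|\Phi_2(0,0)\|^2=\rho^2+o(n^2)$.

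Choose $n^{-1/3}\ll r\ll T^{-1/2}$ and a smooth probability density $\theta\le Cr^{-3}$ supported in $|x|\le r$. Let $\hat n=\theta*(\psi^\dagger\psi)$. Since $f_k\to1$ for well separated points, normal ordering gives

$$\langle\hat n(x_1)\cdots\hat n(x_k)\rangle=\|\Phi_k(\mathbf x)\|^2+o(n^k).$$

Thus $(\hat n-\rho)/n\to0$ in mean square, while each moment stays bounded. It follows that every moment tends to zero. Hölder's inequality now yields the last relation in (18).

The *fourth* step, valid in both regimes, decomposes $\Psi$ according to the spectrum of $A$. A subscript $I$ denotes projection on $A\in I$. By orthogonality, $Q$ is additive over disjoint intervals. Equations (11) and (13), the latter with $s=1/4\lambda$, give

$$\begin{aligned}&\Psi_I=-\int_0^\infty e^{-s(h+A)}\Xi_I\,ds,\qquad\|\Psi_I\|_\infty\le\frac{\|\Xi_I\|_\infty}{\inf I}&&(\inf I>0),\\ &\|\Xi_{(-\infty,\lambda]}\|_\infty^2\le Cn^3\big(\min(\lambda,1)^{3/2}+n\big)&&(\lambda\ge T).\end{aligned}\tag{21}$$

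Fix a small $\epsilon>0$, and label the intervals $(-\infty,T]$, $(T,\epsilon]$ and $(\epsilon,\infty)$ by lo, mid and hi. On a dyadic piece $I\subset(\lambda,2\lambda]$ of the middle interval, use (12) with $r_1=\lambda^{-1/2}$ and $S=A\Psi_I+\Xi_I$. Both $|Q[\Psi_I]|$ and $|\langle\Psi_I(0),\Xi(x)\rangle|$ are at most $Cn^3(\lambda^{1/2}+n/\lambda)$. Summing the pieces,

$$|Q[\Psi_{\rm mid}]|+|\langle\Psi_{\rm mid}(0),\Xi(x)\rangle|\le Cn^3(\epsilon^{1/2}+n/T).\tag{22}$$

On the high interval, $\|\Psi_{\rm hi}\|_\infty^2\le C\epsilon^{-2}n^3$. On the low interval $|A|\le CTe^{-\beta\mathcal L/4}$, so $\|A\Psi_{\rm lo}+\Xi_{\rm lo}\|_\infty\le CnT$. Equation (12) with $r_1=T^{-1/2}$ gives

$$Q[\Psi_{\rm lo}]=\frac2{f(0)}\mathrm{Re}\int\dot f\,\langle\Psi_{\rm lo}(0),A\Psi+\Xi\rangle+O(n^2T^2\ln^2T).\tag{23}$$

Altogether $|Q[\Psi]|\le Cn^2T$, which proves (7).

From here on we work in the core, where the remainder in (23) is $o(n^3)$.

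The *fifth* step shows that $A$ can be replaced by $-2\mu$ in (23). Let a bar denote convolution with $\theta$ in both $x_1$ and $x_2$. We claim that, uniformly,

$$\|\bar\Psi_2\|^2=\rho^2+o(n^2),\quad\langle\bar\Psi_2,\bar\Xi_2\rangle=16\pi\rho^3+o(n^3),\quad\|\bar\Xi_2\|^2=(16\pi)^2\rho^4+o(n^4).$$

In the last norm, the first term of (10) is $O(n^3r^{-3})=o(n^4)$. All other terms are overlaps of two vectors $\Psi_k$, with $k=2,3,4$, at configurations $O(r)$ apart, so (18) applies. Outside a set of vanishing weight, the only close pairs are those joined by a factor $V$. Each $W$ therefore contributes $\rho\int Vf=8\pi\rho$, which proves the claim.

Since $2\mu=16\pi\rho$, we obtain $\bar\Xi_2-2\mu\bar\Psi_2=o(n^2)$. Also $\overline{V\Psi_2}=O(nr^{-3})=o(n^2)$. The smeared form of (9) is then $(A_0-2\Delta_x)\bar\Psi=o(n^2)$. As in (21), the part of $\bar\Psi$ with $A_0>\delta n$ is $o(n)$ for every $\delta>0$. The same holds for $\Psi=f\bar\Psi+o(n)$.

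Put $\nu(\lambda)=\|1(A_0>\lambda)\Psi\|_\infty^2$. We have just shown that $\nu(\delta n)=o(n^2)$. Equation (13) and a dyadic sum of (21) give $\nu(\lambda)\le C\min(n^2,n^4/\lambda^2)$ for $0<\lambda\le3T$. By dominated convergence,

$$\sup_x\langle\Psi,\min((A_0)_+,3T)\Psi\rangle\le\int_0^{3T}\nu\,d\lambda=o(n^3).\tag{24}$$

For the negative part we use $(A_0)_-\le\mathcal L_-$ and (19) with $k=2$. The remainder satisfies

$$\langle\mathcal R_2,\mathcal L_-\mathcal R_2\rangle\le CT\|e^{-s\mathcal L}\mathcal R_2\|^2\le Cn^4/T=o(n^3).$$

The main term is $e^{-s(\mathcal L-2\mu)}B\Gamma^{1/2}$, with $B=\int e^{-sH_2}(\mathbf x,\mathbf y)\psi(y_1)\psi(y_2)d\mathbf y$. As functions of $\mathcal L$,

$$\mathcal L_-e^{-2s\mathcal L}\le T(e^{-\beta\mathcal L}-1)+\min(\mathcal L_+,T).$$

By (17), the expectation of the first term in $B\Gamma^{1/2}$ is $T\langle[B,B^\dagger]\rangle$. Since $e^{-sH_2}\le g_s\otimes g_s$ pointwise, this is at most $CnT^{5/2}=o(n^3)$. The second term gives $o(n^3)$ by (24), because $\mathcal L_+\le(A_0)_+$ and the kernel has mass at most one.

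Hence $\langle\Psi_{\rm lo},|A_0|\Psi_{\rm lo}\rangle=o(n^3)$. Since $\Psi-\Psi_{\rm lo}=o(n)$, the Schwarz inequality and (18) give

$$\langle\Psi_{\rm lo}(0),A\Psi(x)\rangle=-16\pi\rho^3f(0)f(x)+o(n^3)\qquad(|x|\le R).\tag{25}$$

The *sixth* step identifies the high part of the spectrum with three-body scattering. Choose $\phi\in C_c^\infty(\mathbb R^9)$ with $\int\phi f_3=1$, and let $\Omega=\int\phi\,\Psi_3$. By (18), $\Omega=\Phi_3(0)+o(n^{3/2})$.

The vectors $\mathcal L\Omega$, $\mathcal P\Omega$ and $\mathcal P^2\Omega$ are $o(n^{3/2})$. Indeed, by (9) and integration by parts, each is an integral of $\Psi_3$ against a fixed test function, up to $O(n^2)$. That test function is orthogonal to $f_3$, because $H_3f_3=0$ and $f_3$ is translation invariant. Moreover, by (10) and (13), applying $\psi(z)$ to $\Omega$ or to any of these vectors gives $O(n^2)$. The same bound holds for $W(z)\Omega$ and $\psi(z')W(z)\Omega$.

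For $u\in C_c^\infty(\mathbb R^3)$ write $\iota u=\int u(z)\psi^\dagger(z)\Omega\,dz$. We use (10), (18), the Leibniz rule and $[K,\psi^\dagger]=(-\Delta-\mu)\psi^\dagger+\psi^\dagger W$. For fixed $u$ and $x$ they give

$$\|\iota u\|^2=\rho^3\|u\|_2^2+o(n^3),\qquad A\,\iota u=\iota(-\tfrac32\Delta u)+o(n^{3/2}),\qquad\Xi(x)=\iota\sigma_x+o(n^{3/2}).$$

For nonreal $\lambda$, the functions $(-\frac32\Delta-\lambda)u$ are dense in $L^2$. As in the Trotter–Kato theorem, the matrix elements of the resolvent therefore converge after division by $n^3$, along any subsequence on which $\rho/n$ converges. So do the spectral measures and their total masses, and the limits have no atoms. Thus, for bounded piecewise continuous $G$,

$$\langle\Xi(y),G(A)\Xi(x)\rangle=\rho^3\int_q\hat\sigma_y(q)^*\,G(\tfrac32q^2)\,\hat\sigma_x(q)+o(n^3).$$

Insert this in the first line of (21), where the factor $e^{-s\epsilon}$ permits dominated convergence. With $\int_q'$ restricted to $\frac32q^2>\epsilon$, we find

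$$\begin{aligned}Q[\Psi_{\rm hi}]&=\rho^3\int_q'Q[\xi_q]+o(n^3),\\ \langle\Psi_{\rm hi}(0),\Xi(x)\rangle&=-\rho^3\int_q'\xi_q(0)^*\hat\sigma_x(q)+o(n^3).\end{aligned}\tag{26}$$

As $\epsilon\to0$ the last integral tends to $\int[f(0)-f_3(0;z)]\sigma_x(z)dz$. On the other hand, (18) gives directly

$$\langle\Psi(0),\Xi(x)\rangle=\rho^3\int f_3(0;z)\,\sigma_x(z)\,dz+o(n^3).$$

Subtracting the high and middle parts leaves

$$\langle\Psi_{\rm lo}(0),\Xi(x)\rangle=\rho^3f(0)\hat\sigma_x(0)+O(\epsilon^{1/2}n^3)+o(n^3).\tag{27}$$

Combining (22), (23) and (25)–(27), and letting $\epsilon\to0$ last, we obtain $Q[\Psi]=\rho^3\Theta+o(n^3)$ for each $\tau$. Without using (18), the fourth and fifth steps still give $|Q[\Psi]|\le Cn^3$ uniformly in $\tau$. We may therefore integrate (11) over $\tau$, and (8) follows.

We now return to the trap. At fixed $\eta$, $T_c^0$ is fixed and $\omega\propto N^{-1/3}\to0$. In this limit the local density formula is exact [17]:

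$$T_c^0\varphi_v=\sup_\mu\,[\mu-\Pi_v(\mu)],\qquad\Pi_v(\mu)=\frac{16\pi}{\zeta(3)(T_c^0)^3}\int_0^\infty\sqrt u\,P_v(\mu-u,T)\,du .\tag{28}$$

For $v\ge0$ the usual bracketing proves this. A lower bound on $F$ comes from grand canonical Neumann cubes, with the interactions between cubes dropped and the trap potential replaced by its minimum in each. Distant cubes are controlled by the ideal gas. An upper bound comes from prescribed numbers of atoms in Dirichlet cubes separated by corridors of width $R$. The sums become integrals as $N\to\infty$. When the side of the cubes then tends to infinity, the bounds coincide by [12].

Take $n=2\eta T_c^0$. For $t$ in a compact subset of $(0,\infty)$ we have $n/T=O(\eta)$ and $T^{5/2}/n^2=O(\eta^{1/2})$, so the core conditions hold. For $0\le y\le2$,

$$\Pi_v'(y\eta T_c^0)=y^{5/2}+t^3+o(1).\tag{29}$$

The first term comes from $u<\mu$, where the density is $(\mu-u)/8\pi+o(n)$. For $u>\mu$, the Gibbs variational principle gives $0\le P_{\rm id}-P_v\le\rho_{\rm id}^2\int v=O(T^3)$, where id refers to the ideal gas. By convexity the density is $\rho_{\rm id}+o(T^{3/2})$ at fixed $\beta(\mu-u)<0$. Dominated convergence, justified by (13), gives the second term.

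By (29), the maximizers in (28) for both shapes satisfy

$$\mu_+=\eta T_c^0\big[(1-t^3)_+^{2/5}+o(1)\big].$$

The difference $\varphi_v-\varphi_w$ lies between the values of $(\Pi_w-\Pi_v)/T_c^0$ at these two maximizers. By (7), the region $u>\mu_+$ contributes $O((T_c^0)^{3/2})=O(\eta^{15/2})$. For fixed $t>1$ and small $\eta$ the maximizers are negative, and this is the whole difference. In general, (8) and $\int_0^1\sqrt u\,(1-u)^3du=32/315$ show that the core adds

$$\frac{16\pi}{\zeta(3)(T_c^0)^4}\cdot\frac{32}{315}\cdot\frac{\mathcal D_{vw}\,\mu_+^{9/2}}{(8\pi)^3}+o(\eta^7).$$

Substituting $\mu_+$ and $T_c^0$ proves (2).

It remains to show that $\mathcal D_{vw}$ can be nonzero. For a general scattering length, $16\pi$ in (6) becomes $16\pi a$, and a dilation multiplies $\Theta$ by a positive factor. We may therefore drop the normalization $a=1$.

Let $u_0$ be a shape, $u_1(x)=8u_0(2x)$ and $u=(1-\tau)u_0+\tau u_1$. Put $\phi=(-2\Delta)^{-1}u$, $f=1-\epsilon\phi$ and $V=\epsilon u/f$, with $\epsilon$ small. This is a path of the form (3), along which $8\pi a=\epsilon\int u_0$ is constant. Expanding (5) gives

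$$\hat\sigma_x(0)-16\pi af=-2\epsilon^2\,u*\phi+O(\epsilon^3),\qquad\xi_q=\epsilon\,\hat u(q)\frac{\cos(q\cdot x/2)}{q^2}+O_q(\epsilon^2).$$

The proof of (12) bounds $|Q[\xi_q]|$ by $C\epsilon^3\min(q^{-2},q^{-4})$, so we may pass to the limit under the integral. To leading order, the two terms of $\Theta$ are $\frac12$ and $1$ times $\epsilon^3\int_q\hat u^2\,\partial_\tau\hat u/q^4$. Since $\hat u_1(q)=\hat u_0(q/2)$,

$$\lim_{\epsilon\to0}\frac{\mathcal D}{\epsilon^3}=\frac14\int_q\frac{\hat u_1^3-\hat u_0^3}{q^4}=\frac18\int_q\frac{\hat u_0(0)^3-\hat u_0(q)^3}{q^4}>0 .\tag{30}$$

For any $0<t<1$, no function of $t$ and $\eta$ alone can therefore give the free energy of all shapes with error $o(\eta^7)$.

Equation (2) implies $\mathcal D_{uv}+\mathcal D_{vw}=\mathcal D_{uw}$. One extra number per potential thus describes the correction at all temperatures. Tan's ground state expansion [11] suggests that this number is $D/3+4\pi^2r_s$, with $D$ the hypervolume and $r_s$ the effective range. We neither prove nor use that identification.

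The energy follows from the concavity of $F$ in $T$. Except possibly at countably many $t$, $E/Nk_BT_c^0$ converges to $e_v=\varphi_v-t\,\partial_t\varphi_v$. Differentiating (2) in the sense of distributions in $t$ gives

$$\eta^{-7}(e_v-e_w)\to\frac{8\,\mathcal D_{vw}}{4725\,\pi^2\zeta(3)^2}\Big(1+\frac{22}5t^3\Big)(1-t^3)_+^{4/5}.\tag{31}$$

In conclusion, the two-parameter scaling found in the Popov approximation holds for the exact free energy with an error of order $\eta^7$, including near the transition, and it fails at that order by the amount (2). This concerns the exact scaling function and does not say that the Popov function has the same accuracy. Hard cores, attractive tails, the condensate fraction and the moment of inertia are not covered by the proof.

---

[1] M.-O. Mewes *et al.*, Phys. Rev. Lett. **77**, 416 (1996); J.R. Ensher *et al.*, *ibid.* **77**, 4984 (1996).

[2] R.P. Smith, R.L.D. Campbell, N. Tammuz and Z. Hadzibabic, Phys. Rev. Lett. **106**, 250403 (2011).

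[3] S. Giorgini, L.P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **78**, 3987 (1997).

[4] P. Arnold and B. Tomášik, Phys. Rev. A **64**, 053609 (2001).

[5] A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. **368**, 723 (2019); A. Deuchert and R. Seiringer, J. Funct. Anal. **281**, 109096 (2021).

[6] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008); J. Yin, J. Stat. Phys. **141**, 683 (2010).

[7] M. Brooks, J. Oldenburg and D. Saint Aubin, arXiv:2612.40757.

[8] F. Haberberger, C. Hainzl, P.T. Nam, R. Seiringer and A. Triay, arXiv:2304.02405; F. Haberberger, C. Hainzl, B. Schlein and A. Triay, arXiv:2405.03378; S. Fournais *et al.*, arXiv:2408.14222.

[9] C. Caraci, A. Olgiati, D. Saint Aubin and B. Schlein, arXiv:2311.07433; M. Brooks, J. Oldenburg, D. Saint Aubin and B. Schlein, arXiv:2506.04153.

[10] T.T. Wu, Phys. Rev. **115**, 1390 (1959); E. Braaten and A. Nieto, Eur. Phys. J. B **11**, 143 (1999); E. Braaten, H.-W. Hammer and S. Hermans, Phys. Rev. A **63**, 063609 (2001). For effective-range terms in a trap at $T=0$ see M. Thøgersen, N.T. Zinner and A.S. Jensen, arXiv:0907.5349.

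[11] S. Tan, Phys. Rev. A **78**, 013636 (2008).

[12] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969); D.W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, Berlin, 1971); N. Angelescu and G. Nenciu, Commun. Math. Phys. **29**, 15 (1973).

[13] F.J. Dyson, Phys. Rev. **106**, 20 (1957); E.H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998); E.H. Lieb, R. Seiringer, J.P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, Basel, 2005), Chap. 2.

[14] S. Tan, Ann. Phys. (N.Y.) **323**, 2952 (2008); S. Zhang and A.J. Leggett, Phys. Rev. A **79**, 023601 (2009); F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012).

[15] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[16] J. Ginibre, J. Math. Phys. **6**, 238 (1965); J. Fröhlich, A. Knowles, B. Schlein and V. Sohinger, arXiv:2012.05110.

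[17] C. Marchioro and E. Presutti, Commun. Math. Phys. **29**, 265 (1973).
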